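# The quantum φ⁴ kink as a relativistic particle: effective dynamics to all orders and for long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stuart approximated the dynamics of the quantum kink of φ⁴₁₊₁ in an external electric field, at small coupling $g$. His theorem covers narrow, slow wave packets, with error $o(1)$, for times of order $g^{-1/2}$. We construct an almost isometric embedding of $L^2(\mathbb R)$ in the kink sector which intertwines the field dynamics with a relativistic one-particle Hamiltonian to every order in $g$. For smooth fields with Stuart's scaling this gives error $O(g^N)$ up to times $g^{-\beta}$, for every $N$ and every $\beta<3/2$. For a trapped kink it reaches all polynomial times. We also derive the relativistic Lorentz force law and, on the time scale $g^{-2}$, the Schrödinger equation with a non-quadratic potential.

## 1. Results

### 1.1 The model

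We use the Hamiltonian of [St] with $m=1$. Let $\mathcal F$ be the Fock space of the free field of mass 2. Its time-zero fields are $\varphi,\pi$, and its energy, momentum and number operators are $H_0,P_0,\mathcal N$. Put
$$\kappa=\tanh,\qquad w=-6\,\mathrm{sech}^2,\qquad M=\int\kappa'^2=\tfrac43,\qquad \Delta M=\tfrac1{2\sqrt3}-\tfrac3\pi .$$
The total field is $\phi=g^{-1}\kappa+\varphi$, and
$$H(t)=H_0+\tfrac12\int w:\!\varphi^2\!:+\int b\,\big(2g\kappa:\!\varphi^3\!:+\tfrac12g^2:\!\varphi^4\!:\big)-\varphi(f(t))+Mg^{-2}+\tfrac12\int fu .$$
Here $f$ is the electric field ($\lambda\mathbb E$ in [St]) and $u=(4-\partial_x^2)^{-1}f$. The last two terms are scalars and only fix a phase.

The cutoff is $b(x)=b_0(x/R)$. The function $b_0$ is even and Schwartz, equals 1 on $[-1,1]$, and satisfies $c\,\mathrm{sech}^2\le b_0\le1$ for some $c>0$. The field is
$$f(t,x)=F(\delta t,x/\ell),$$
where $F$ is real and each $\partial_\tau^jF(\tau,\cdot)$ is bounded in Schwartz space uniformly in $\tau$.

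By [St, §§2.2, 4.2], $H(t)$ is self-adjoint on a fixed domain containing $D(H_0)\cap D(\mathcal N^2)$, and it generates a unitary propagator $U(t)=U(t,0)$. We use nothing else about the exact dynamics.

### 1.2 Previous results

Stuart's main theorem [St, Theorem 1.6] treats $\ell=1$, $\delta=\sqrt g$ and $R\asymp\log(1/g)$. The kink has velocity $O(\sqrt g)$ and a wave function of width $g^{3/4}$. The theorem gives a norm approximation with error $o(1)$ for $0\le t\le\tau_2g^{-1/2}$, for some $\tau_2>0$. For $f=0$ he obtains free Schrödinger motion for $t=o(g^{-1/2})$. He also proves that the Dashen–Hasslacher–Neveu shift of the rest mass is $\Delta M$. I know of no later improvement of these results.

For coherent states in the vacuum sector of $P(\phi)_2$, Hepp's theorem [He] has been extended to all orders by Ammari, Malartre and Zerzeri [AMZ]. They work with a fixed cutoff and fixed times, and note that the expansion is relevant up to logarithmic times.

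### 1.3 Main theorem

Let $\xi$ be the kink position and $p$ its momentum, represented by $D=-i\partial_\xi$. Define $v$ and $\gamma=(1-v^2)^{-1/2}$ by $g^2p=M\gamma v$. Set
$$E(p)=\sqrt{M^2g^{-4}+p^2},\qquad V(t,\xi)=-\int f(t,x)\big(\kappa(x-\xi)-\kappa(x)\big)dx .$$
Let $1\le\ell\le R$, choose a velocity scale $0<\nu\le1$, and put
$$\varepsilon=\max\{\sqrt g,\ \nu/\ell,\ g/\nu,\ \delta\sqrt\ell,\ g\sqrt R\},\qquad \Sigma=1+g\ell+\frac{\nu\delta}g+\frac{\nu^2}{g\ell}.$$
We always assume $\varepsilon\le g^{c_0}$ for a fixed $c_0>0$. Then $R\le g^{-2}$ and $\Sigma\le4\varepsilon/g$.

A *symbol* is a function satisfying, uniformly in the parameters,
$$|\partial_t^i\partial_\xi^j\partial_p^kq|\le C_{ijk}\,\delta^i\ell^{-j}(g^2/\nu)^k. \tag{1}$$
For symbols, $O(\lambda)$ means $\lambda$ times a symbol. In the variables $y=\xi/\ell$ and $\eta=g^2p/\nu$ this is the usual class $S(1)$, with semiclassical parameter $\hbar=g^2/(\nu\ell)\le g\varepsilon$. We use its standard calculus [DS, Zw]. The left and Weyl quantizations are written $\mathrm{Op}$ and $\mathrm{Op}^w$.

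For fixed $K\ge1$ and $\psi\in L^2(\mathbb R)$, let
$$\mathrm{tail}(\psi)=\|1_{|\xi|\ge R/4}\,\psi\|+\|1_{g^2|p|\ge K\nu}\,\hat\psi\| .$$

**Theorem 1.** *Fix $F,b_0,c_0,K,N$. There is $C$ such that the following holds for small $g$ and $R\ge C\log(1/g)$. There are operators $J(t):L^2(\mathbb R)\to\mathcal F$ with $\|J(t)\|\le C$, and a self-adjoint operator*
$$h(t)=E(D)+g^{-1}V(t,\xi)+\mathrm{Op}^w(r),\qquad r=O(\Sigma),$$
*with these properties.*

*(a) For every $\psi$, $\ \|(J^*J-1)\psi\|\le C\big(g^N\|\psi\|+\mathrm{tail}(\psi)\big)$.*

*(b) For every normalized solution of $i\partial_t\psi=h(t)\psi$ and every $t\ge0$,*
$$\mathrm{Err}(t):=\|U(t)J(0)\psi(0)-J(t)\psi(t)\|\le C\int_0^t\big(g^N+g^{-1}\mathrm{tail}(\psi(s))\big)ds .$$

*(c) $J=I[\chi_2\Omega]+O(\varepsilon)$ in norm, where $I[\chi_2\Omega]$ is the superposition of Gaussian states defined by (7) and (10). For $|\xi|\le R/2$ and $g^2|p|\le K\nu$,*
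$$r=\Delta M/\gamma+r_1+r_2+O(\varepsilon).$$
*The terms $r_1,r_2$ are given in Section 5 and vanish when $f=0$.*

*(d) If $f$ is independent of time, so are $J$ and $h$.*

Note that $E(p)+\Delta M/\gamma=\sqrt{(Mg^{-2}+\Delta M)^2+p^2}+O(g^2)$. So the one-loop mass enters covariantly.

### 1.4 Consequences

In each corollary, $J$ and $h$ come from Theorem 1 at a sufficiently high order.

**Corollary 2 (Stuart's scaling, long times).** *Let $\ell=1$, $\delta=\sqrt g$ and $1\le\beta<3/2$. Take $R=g^{-3/2}$ and $\nu=g^{(3-2\beta)/6}$. Suppose that*
$$\|\langle\xi\rangle^n\psi(0)\|+\|\langle g^{3/2}D\rangle^n\psi(0)\|\le C_n\quad\text{for all }n.$$
*Then $\mathrm{Err}(t)\le Cg^N$ for $0\le t\le g^{-\beta}$.*

A *packet* of width $\sigma$, centre $(\xi_0,p_0)$ and Schwartz profile $\psi_*$ is
$$\psi(\xi)=\sigma^{-1/2}e^{ip_0(\xi-\xi_0)}\psi_*\big((\xi-\xi_0)/\sigma\big).$$
To it we associate the field state
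$$\Psi_t[\psi]=c_gW_t\int\psi(\xi)\,T_\xi B_{p_0}\Omega(t,\xi_0,p_0)\,d\xi,\qquad c_g=(2\sqrt\pi\,g)^{-1/2}.$$
Here $T_\xi$ translates the kink, $B_p$ boosts its profile, and $W_t$ shifts $\varphi$ by $u$. They are defined in Section 2.

For the next result let $1\le\ell\le1/g$ and
$$\nu=\sqrt{g\ell},\qquad \delta=\sqrt{g/\ell},\qquad R_0(\ell+\log(1/g))\le R\le2R_0/g,$$
where $K$ and $R_0$ are sufficiently large constants. The case $\ell=1$ is Stuart's regime. In the case $\ell=1/g$, a field of the same strength accelerates the kink to relativistic speed. Put
$$\mathfrak h(y,\eta)=\nu^{-2}\big(\sqrt{M^2+\nu^2\eta^2}-M\big)+V/\ell .$$

**Corollary 3 (relativistic motion and traps).** *Let $\psi(0)$ be microlocalized, up to $O(g^\infty)$, in a fixed compact set $\mathcal B$ of the $(y,\eta)$-plane. Let $T$ be arbitrary.*

*(i) $\mathrm{Err}(t)\le Cg^N$ for $0\le t\le T/\delta$.*

*(ii) Let $(\xi_t,p_t)$ start in $\mathcal B$ and solve the Lorentz force law*
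$$\dot\xi=v(p),\qquad \dot p=-g^{-1}\int f(t,x)\,\mathrm{sech}^2(x-\xi)\,dx .$$
*Let $\psi_t$ be the packet with this centre and width $g\delta^{-1/2}$ whose profile solves*
$$i\partial_\tau\psi_*=-\frac{\partial_X^2\psi_*}{2M\gamma^3}+\frac\ell2V''(t,\xi_t)X^2\psi_*,\qquad \tau=\delta t,$$
*with fixed Schwartz initial value. Then there is a real phase $\vartheta(t)$ such that*
$$\|U(t)\Psi_0[\psi_0]-e^{i\vartheta(t)}\Psi_t[\psi_t]\|\le C\sqrt\delta\qquad(0\le t\le T/\delta).$$

*(iii) Let $f$ be static. Suppose there are fixed $y_-<y_+$ and $E_0<E_1$ such that, for small $g$, $\ \mathfrak h(y_\pm,0)\ge E_1$ and $\mathcal B\subset\{y_-<y<y_+,\ \mathfrak h\le E_0\}$. Then $\mathrm{Err}(t)\le Cg^N$ for $0\le t\le g^{-N}$.*

In the last regime the wave function is as wide as the kink itself, and the effective dynamics is not semiclassical.

**Corollary 4 (the quantum time scale).** *Let $f=g^3F(g^2t,x)$ and $R=1/g$. Let $\psi_\tau$ be a Schwartz solution of*
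$$i\partial_\tau\psi=-\frac1{2M}\psi''+V_F\psi,\qquad V_F(\tau,\xi)=-\int F(\tau,x)\big(\kappa(x-\xi)-\kappa(x)\big)dx .$$
*Put $\Psi[\psi]=c_g\int\psi(\xi)T_\xi\Omega_0\,d\xi$, with $\Omega_0$ the Gaussian state of Lemma 6 at $v=0$. Then for every $T$ there is a real phase $\vartheta(t)$ such that*
$$\|U(t)\Psi[\psi_0]-e^{i\vartheta(t)}\Psi[\psi_{g^2t}]\|\le C\sqrt g\qquad(0\le t\le Tg^{-2}).$$

**Removing the cutoff from the dynamics.** Let $O$ be a bounded function of the time-zero fields in $|x|<R-t$. By finite propagation speed [GJ], $U(t)^*OU(t)$ does not change when the cutoff is enlarged. (The Trotter product proof allows $x$-dependent coefficients, and the source is a limit of sources piecewise constant in time.) In Corollary 2 we have $t\ll R$. In Corollary 3(i),(ii) we may take $R=2R_0/g$ with $R_0>T$. In these cases the results describe the cutoff-free evolution of all observables in $|x|<R/2$, a region containing the kink.

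**Scope.** We assume $F$ smooth in time, whereas [St] assumes two time derivatives. As in Stuart's main theorem, the states contain no free mesons.

### 1.5 Method and credit

Stuart treats the kink position as a linear coordinate on field space, which requires a narrow wave function. We superpose exactly translated and boosted kinks. This representation is redundant, and the redundancy removes the zero mode at every order of perturbation theory.

Such superpositions go back to Peierls, Yoccoz and Thouless [PY, PT]. They are also the "composed states" of Maslov and Shvedov [MS, Sh], where the leading inner product formula appears. The scheme of an all-order intertwiner comes from space-adiabatic theory [PST]. The relativistic dispersion law was predicted by formal collective-coordinate quantization [GS, CL].

## 2. Translations and boosts

Velocities always lie in a compact subinterval of $(-1,1)$ determined by $K$. Let $\mathcal G$ be the space of vectors for which all seminorms $\|\mathcal N^jP_0^k\Psi\|$ are finite, and let $\mathcal G^1=\{\Psi\in\mathcal G:H_0\Psi\in\mathcal G\}$. We never need higher powers of $H_0$.

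For $\rho\in L^2$, the operator $\int\rho:\!\varphi^n\!:$ has Wick kernels of $L^2$ norm at most $C\|\rho\|_2$. It is therefore bounded relative to $(\mathcal N+1)^{n/2}$ [GJ]. Commutation with $P_0$ differentiates $\rho$. Hence this operator acts on $\mathcal G$, with bounds linear in the Sobolev norms of $\rho$.

For a pair $z=(z_1,z_2)$ of real $H^\infty$ functions, put
$$A(z)=\varphi(z_2)-\pi(z_1),\qquad W(z)=e^{iA(z)},\qquad \{z,\tilde z\}=\int (z_1\tilde z_2-z_2\tilde z_1).$$
Then $[A(z),A(\tilde z)]=i\{z,\tilde z\}$. Conjugation $W(z)^*(\cdot)W(z)$ shifts the argument $(\varphi,\pi)$ of a Wick symbol by $z$. Applying this to $\mathcal N,P_0,H_0$ shows that $W(z)$ preserves $\mathcal G$ and $\mathcal G^1$, with bounds polynomial in the Sobolev norms of $z$. The operator $A(z)$ also preserves both spaces. If $z$ depends on a parameter, then
$$\partial W(z)=iW(z)\big(A(\partial z)+\tfrac12\{z,\partial z\}\big). \tag{2}$$

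Let $\kappa_v(x)=\kappa(\gamma x)$, $w_v(x)=w(\gamma x)$ and $Z_v=(\kappa_v,-v\kappa_v')$. Define
$$T_\xi=W\big(g^{-1}(\kappa(\cdot-\xi)-\kappa),0\big)e^{-i\xi P_0},\qquad B_p=W\big(g^{-1}(Z_v-Z_0)\big),\qquad W_t=W(u(t),0).$$
The operators $T_\xi=e^{-i\xi P}$ form a unitary group, with $P=P_0-g^{-1}\pi(\kappa')$ on $\mathcal G$. They satisfy $T_\xi^*\phi(x)T_\xi=\phi(x-\xi)$.

Set
$$\mu=(M\gamma^3)^{-1},\qquad \Pi=A(Z_v'),\qquad Q=\mu A(\partial_vZ_v),\qquad \mathsf c=Q+i\Pi .$$
The classical momentum $-\int z_2z_1'$ of $Z_v$ is $M\gamma v$. Its $v$-derivative is $\{\partial_vZ_v,Z_v'\}=\mu^{-1}$. Therefore
$$[Q,\Pi]=i,\qquad B_p^*PB_p=p+g^{-1}\Pi+P_0,\qquad B_p^*\partial_pB_p=igQ. \tag{3}$$
In the last identity the scalar term of (2) vanishes, because $\kappa_v-\kappa$ is odd and $\kappa_v'$ is even.

Define $Y_s=e^{igps}B_p^*T_{gs}B_p=e^{-is(\Pi+gP_0)}$. Differentiating in $s$ and using (2) gives
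$$Y_s=e^{i\vartheta_s}W(z_s)e^{-igsP_0},\qquad z_s=\frac{Z_v(\cdot-gs)-Z_v}g,\qquad \vartheta_s=-\tfrac12\int_0^s\{z_{s'},\partial_{s'}z_{s'}\}\,ds' . \tag{4}$$
All Sobolev norms of $z_s$ and its $v$-derivatives are $O(|s|)$. The phase $\vartheta_s$ and its $v$-derivatives are $O(s^2)$.

**Lemma 5.** *For every $j$,*
$$|\langle\Psi',Y_s\Psi\rangle|\le C_j\langle s\rangle^{-j}\|(\mathcal N+1)^j\Psi'\|\,\|(\mathcal N+1)^j\Psi\|.$$
*The same bound holds with $e^{-is\Pi}$ in place of $Y_s$.*

*Proof.* Let $|s|\ge1$. The first component of $z_s$ has $L^2$ norm
$$\lambda\ge c\min(|s|,|s/g|^{1/2})\ge c|s|^{1/2}.$$
Let $\rho$ be that component divided by $\lambda$. Then $[\varphi(\rho),W(z_s)]=\lambda W(z_s)$. Iterate this identity $2j$ times and use $\|\varphi(\rho)(\mathcal N+1)^{-1/2}\|\le C$. The same argument applies to $e^{-is\Pi}=W(-sZ_v')$. ∎

## 3. The quadratic Hamiltonian

Let
$$L_v=H_0-vP_0+\tfrac12\int w_v:\!\varphi^2\!:,\qquad \tilde L_v=L_v+\tfrac\mu2Q^2 .$$
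The Wick symbol of $L_v$ is
$$\tfrac12\int\Big((z_2+vz_1')^2+\gamma^{-2}z_1'^2+(4+w_v)z_1^2\Big). \tag{5}$$
This is the quadratic part of the classical functional (energy) $-\,v\cdot$(momentum) at its critical point $Z_v$. Differentiating the critical point equation in $x$ and in $v$ gives $[\Pi,L_v]=0$ and $[Q,L_v]=i\mu\Pi$. Hence, on $\mathcal G^1$,
$$[\mathsf c,\tilde L_v]=\mu\,\mathsf c. \tag{6}$$

We use the following case of [NNS, Theorems 1 and 2]. Let $\mathsf h\ge c>0$ be a self-adjoint one-particle operator. Let $\mathsf k$ be a symmetric Hilbert–Schmidt bilinear form with $|\mathsf k(z,z)|\le\theta\langle z,\mathsf hz\rangle$ for some $\theta<1$. Then the Wick quantization of $\langle z,\mathsf hz\rangle+\mathrm{Re}\,\mathsf k(z,z)$ is bounded below. Moreover, a unitarily implemented Bogoliubov transformation takes it to $d\Gamma(\mathsf e)$ plus a constant, with $\mathsf e\ge c'>0$.

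These hypotheses hold for any form which is coercive on $H^1\times L^2$ and differs from the symbol of $\lambda H_0-vP_0$, $\lambda>|v|$, by Hilbert–Schmidt terms. To see this, apply coercivity to $e^{i\alpha}z$ for all real $\alpha$.

**Lemma 6.** *$\tilde L_v$ is self-adjoint on $D(H_0)$ and has a simple isolated lowest eigenvalue $\tilde e(v)$. Let $\Omega_v$ be the normalized Gaussian eigenvector with positive vacuum component. Then $v\mapsto\Omega_v\in\mathcal G^1$ is smooth. The reduced resolvent and all its $v$-derivatives map $\mathcal G$ continuously into $\mathcal G^1$, locally uniformly in $v$.*

*Proof.* The operator $-\partial^2+4+w$ is nonnegative with kernel spanned by $\kappa'$. So (5) is nonnegative with kernel spanned by $Z_v'$. By (3), the linear form $Q$ does not vanish on $Z_v'$. The quadratic form of $\tilde L_v$ is thus positive definite. It is a compact perturbation of the free form, so it is coercive. Applying [NNS] to $\tilde L_v-cH_0$ with $c$ small gives $\tilde L_v\ge c\mathcal N_1-C$, where $\mathcal N_1=\mathcal N+1$.

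Write $\tilde L_v=H_0-vP_0+\mathcal V$, and put $L^s=H_0-vP_0+s\mathcal V$ for $0\le s\le1$. By convexity $L^s\ge c\mathcal N_1-C$. Since $\mathcal V$ is quadratic with $L^2$ kernels, $\|[\mathcal V,\mathcal N_1^{1/2}]\Psi\|\le C\|\mathcal N_1^{1/2}\Psi\|$. For finite-particle $\Psi\in D(H_0)$, apply the lower bound to $\mathcal N_1^{1/2}\Psi$. This gives
$$c\|\mathcal N_1\Psi\|^2\le\|\mathcal N_1\Psi\|\big(\|L^s\Psi\|+C\|\Psi\|\big).$$
As $\mathcal V$ is $\mathcal N_1$-bounded, we obtain $\|H_0\Psi\|\le C\|(L^s\pm i)\Psi\|$ on $D(H_0)$, uniformly in $s$. By the method of continuity, $L^s\pm i$ maps $D(H_0)$ onto $\mathcal F$ for all $s$. This proves self-adjointness. The gap and the Gaussian ground state now follow from [NNS].

Conjugate $\tilde L_v$ by $e^{i(s_1\mathcal N+s_2P_0)}$. Only the kernels of $\mathcal V$ change, and they depend smoothly in $L^2$ on $(v,s_1,s_2)$. The resulting family is therefore norm smooth as a map $D(H_0)\to\mathcal F$. By the Riesz formulas, its ground state projection and reduced resolvent are norm smooth as maps $\mathcal F\to D(H_0)$. So all iterated commutators of their $v$-derivatives with $\mathcal N$ and $P_0$ are bounded from $\mathcal F$ to $D(H_0)$. This proves the remaining claims, since $\Omega_v$ is the normalized projection of the Fock vacuum. ∎

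**Lemma 7.** $\tilde e(v)-\mu/2=\inf L_v=\Delta M/\gamma$.

*Proof.* By (6), $\mathsf c/\sqrt2$ is the annihilation operator of a normal mode of frequency $\mu$. Thus $\mathcal F=L^2(dQ)\otimes\mathcal F^\perp$ and
$$\tilde L_v=\tfrac\mu2(Q^2+\Pi^2-1)+d\Gamma(\mathsf e^\perp)+\tilde e .$$
This gives the first equality. Stuart proved $\inf L_0=\Delta M$ [St, §3], so it remains to prove covariance.

Replace $w$ by $sw$ in $L_v$, and call the infimum $e(v,s)$. As a finite infimum of affine functions, it is continuous on $0\le s\le1$. Also $e(v,0)=0$. For $s<1$ the form is coercive, and the proof of Lemma 6 gives a simple isolated ground state. Hence
$$\partial_se(v,s)=\tfrac12\Big\langle\int w_v:\!\varphi^2\!:\Big\rangle_{v,s}.$$

For a real test function $\rho$, let $dm(E)$ be the spectral measure of the excitation energy in the vector obtained by applying $\varphi(\rho)$ to the ground state. The scalar commutator $y(t,x)=i[\varphi(t,x),\varphi(\rho)]$ solves
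$$\big((\partial_t-v\partial_x)^2-\partial_x^2+4+sw_v\big)y=0,\qquad y(0)=0,\quad \dot y(0)=\rho .$$
It also satisfies $\int\rho\,y(t)\,dx=2\int\sin(Et)\,dm(E)$. Take Laplace transforms in $t$, and integrate over the Laplace variable $\lambda>0$. This gives
$$\langle\varphi(\rho)^2\rangle_{v,s}=\frac1\pi\int_0^\infty\Big\langle\rho,\big((\lambda-v\partial)^2-\partial^2+4+sw_v\big)^{-1}\rho\Big\rangle d\lambda .$$

The operator being inverted equals $-\gamma^{-2}(\partial+\gamma^2v\lambda)^2+\gamma^2\lambda^2+4+sw_v$. Its Green function is therefore
$$\gamma\,e^{-\gamma^2v\lambda(x-x')}\,G_s(\gamma\lambda;\gamma x,\gamma x'),$$
where $G_s(\lambda)$ is the kernel of $(-\partial^2+4+sw+\lambda^2)^{-1}$. The Jost representation gives $|G_s|\le C_s\langle\lambda\rangle^{-1}e^{-\sqrt{4+\lambda^2}|x-x'|}$. By the resolvent identity, $G_s-G_0$ obeys the same bound with $\langle\lambda\rangle^{-2}$.

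Subtract the case $s=0$, whose ground state is the Fock vacuum, and let $\rho\to\delta_x$. Dominated convergence gives
$$\langle:\!\varphi(x)^2\!:\rangle_{v,s}=\frac1\pi\int_0^\infty(G_s-G_0)(\lambda;\gamma x,\gamma x)\,d\lambda=\langle:\!\varphi(\gamma x)^2\!:\rangle_{0,s}.$$
Hence $\partial_se(v,s)=\gamma^{-1}\partial_se(0,s)$. Integrating in $s$ finishes the proof. ∎

## 4. Superpositions of kinks

For $j=-1,0,1,2$ let
$$D_j=\{|\xi|\le(4+j)R/8,\ \ g^2|p|\le(K+1+j)\nu\}.$$
For $j\ge0$ choose a symbol $0\le\chi_j\le1$ supported in $D_j$ and equal to 1 on $D_{j-1}$. Take it to be a product of an even function of $\xi$ and an even function of $p$. Put $X_j=\mathrm{Op}(\chi_j)$. Then $\|(1-X_0)\psi\|\le\mathrm{tail}(\psi)$.

A *vector symbol* is a $\mathcal G$-valued function satisfying (1) in every seminorm of $\mathcal G$. It is *regular* if this also holds in $\mathcal G^1$. For a vector symbol $a$ supported in $D_2$, define
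$$I[a]\psi=c_gW_t\int d\xi\int\frac{dp}{\sqrt{2\pi}}\,e^{ip\xi}\hat\psi(p)\,T_\xi B_p\,a(t,\xi,p). \tag{7}$$
The triangle inequality gives the crude bound $\|I[a]\|\le Cg^{-4}\sup\|a\|$.

The following operators preserve vector symbols:
$$\nabla=g^{-1}\partial_p+iQ,\qquad \mathcal C=\Pi+gP_0-gD .$$
By (3), $\partial_p(B_pa)=gB_p\nabla a$.

We call an error *negligible* if its operator norm can be made $O(g^{N'})$, for any prescribed $N'$, by taking the finite expansions long enough and the constant in $R\ge C\log(1/g)$ large enough. Fixed powers of $g^{-1}$ do not affect this property.

**Lemma 8.** *Let $a$ be a vector symbol supported in $D_2$.*

*(i) $I[\mathcal Ca]=0$.*

*(ii) For a scalar symbol $q$, up to a negligible error,*
$$I[a]\,\mathrm{Op}(q)=I\Big[\sum_{n\le n_0}\tfrac1{n!}\nabla^na\,(gD)^nq\Big].$$
*Also $I[a]E(D)=I[Ea]$ exactly.*

*(iii) There is a scalar symbol $n_a$ supported in $D_2$ such that $I[a]^*I[a]-\mathrm{Op}(n_a)$ and its time derivative are negligible. In particular $\|I[a]\|\le C$. If $\mathsf ca=0$, then $n_a=\|a\|^2+O(\sqrt g)$.*

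*Proof.* (i) By (3), $\partial_\xi(e^{ip\xi}T_\xi B_pa)=-ig^{-1}e^{ip\xi}T_\xi B_p\mathcal Ca$. Integrate in $\xi$.

(ii) Both the $\mathcal F$-valued function $B_pa$ and $q$ have $\partial_\xi^j\partial_p^k$ derivatives of size $O(g^k)$. Apply the standard composition formula with semiclassical parameter $g$. It gives the stated expansion for $\mathrm{Op}(B_pa)\mathrm{Op}(q)$, with a remainder $O(g^{n_0+1})$ from $L^2$ to $L^2(\mathbb R;\mathcal F)$. The range of the remainder consists of functions supported in $|\xi|\le R$. So applying $c_g\int T_\xi\,d\xi$ costs only a fixed power of $g^{-1}$. The identity for $E(D)$ is immediate from (7).

(iii) By the group law for $T_\xi$, the momentum-space kernel of $I[a]^*I[a]$ is
$$\frac1{2\pi}\int e^{-i(p'-p)\xi}\big\langle B_{p'}a(\xi,p'),B_p\tilde a(\xi,p)\big\rangle d\xi,\qquad \tilde a=\frac1{2\sqrt\pi}\int Y_s\,a(\xi+gs,p)\,ds .$$
Expand $B_{p'}a(\xi,p')$ about $p'=p$, and convert powers of $p'-p$ into $D$ by integrating by parts. The Taylor terms give $\mathrm{Op}(n_a)$, with
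$$n_a=\sum_{j<n_0}\frac{(gD)^j}{2\sqrt\pi\,j!}\int\big\langle\nabla^ja(\xi,p),Y_s\,a(\xi+gs,p)\big\rangle ds. \tag{8}$$

For the remainder, note that $\tilde a$ and its $\xi$- and $t$-derivatives are $O(R/g)$ in $\mathcal F$. After one more integration by parts, the remainder kernel is $O(g^{n_0-1}R^2\langle p'-p\rangle^{-1})$. It is supported in $|p|\le Cg^{-2}$, so its Hilbert–Schmidt norm is $O(g^{n_0-6})$. The same holds after a time derivative.

Next we show that (8) is a symbol. By (2) and (4), each derivative of its integrand, scaled as in (1), is a finite sum of terms $\langle\Psi',Y_s\Psi\rangle$. All $\mathcal N$-seminorms of $\Psi$ and $\Psi'$ are $O(\langle s\rangle^d)$, where $d$ depends only on the order of the derivative. By Lemma 5 these terms decay rapidly in $s$, which proves the claim.

The terms of (8) with $j\ge1$ are $O(g)$. For $j=0$ use
$$Y_s-e^{-is\Pi}=-ig\int_0^sY_{s-s'}P_0e^{-is'\Pi}ds'. \tag{9}$$
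It shows that each scaled derivative of $\langle a,Y_sa(\xi+gs)\rangle-\langle a,e^{-is\Pi}a\rangle$ is $O(g\langle s\rangle^d)$ for some $d$. By Lemma 5 it is also $O(\langle s\rangle^{-d-4})$. Taking the geometric mean, it is $O(\sqrt g\langle s\rangle^{-2})$.

Finally, if $\mathsf ca=0$ then $\langle a,e^{-is\Pi}a\rangle=e^{-s^2/4}\|a\|^2$. The integral of $e^{-s^2/4}$ is $2\sqrt\pi$. ∎

## 5. Proof of Theorem 1

Write $h_{cl}=E(D)+g^{-1}V$. For a family $I(t):L^2\to\mathcal F$ and an operator $h$, define the defect
$$\mathfrak D(I,h)=HI-i\dot I-Ih .$$
A superscript $\xi$ denotes translation, as in $u^\xi(x)=u(t,x+\xi)$.

### Step 1. The Hamiltonian in the frame of the kink

We claim that for $(\xi,p)\in D_2$ and $\Psi\in\mathcal G^1$,
$$(H-i\partial_t)W_tT_\xi B_p\Psi=W_tT_\xi B_p\mathbf H\Psi,$$
where
$$\mathbf H=E(p)+g^{-1}V+r_1+v(g^{-1}\Pi+P_0)+L_v+\varphi(w_vu^\xi)+\varepsilon\mathcal R+\mathcal E .$$
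Here $\mathcal R$ is a Wick polynomial preserving vector symbols, $I[\mathcal Ea]$ is negligible, and
$$r_1=-\frac1g\int f^\xi(\kappa_v-\kappa)+\frac vg\int\kappa_v'(\partial_t+v\partial_x)u^\xi+\frac12\int w_v(u^\xi)^2+\int b^\xi\big(2g\kappa_v(u^\xi)^3+\tfrac12g^2(u^\xi)^4\big).$$

To prove this, let $\mathcal U(z)=\frac12(1-z^2)^2$. The Wick symbol of $H$ is
$$\int\big(\tfrac12\pi^2+\tfrac12\phi'^2+g^{-2}\mathcal U(g\phi)\big)-\int f\varphi+\tfrac12\int fu-\int(1-b)\big(2g\kappa\varphi^3+\tfrac12g^2\varphi^4\big).$$
The time derivative of $W_t$ adds $-\pi(\partial_tu)$. Conjugation by $W_tT_\xi B_p$ substitutes
$$\phi(x+\xi)\to g^{-1}\kappa_v+\tilde\varphi,\qquad \pi(x+\xi)\to\pi-g^{-1}v\kappa_v',\qquad\text{where }\tilde\varphi=\varphi+u^\xi .$$
Expand, using $\mathcal U'(\kappa_v)=\gamma^{-2}\kappa_v''$ and $(4-\partial^2)u=f$. This gives the stated formula with
$$\varepsilon\mathcal R=-\pi(\partial_tu^\xi)+\int b^\xi:\!\Big(2g\kappa_v\big(\tilde\varphi^3-(u^\xi)^3\big)+\tfrac12g^2\big(\tilde\varphi^4-(u^\xi)^4\big)\Big)\!:$$
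and, writing $d=\kappa_v-\kappa^\xi$,
$$\mathcal E=-\int(1-b^\xi)\Big((6\kappa^\xi d+3d^2):\!\tilde\varphi^2\!:+g^{-1}(6\kappa^\xi d^2+2d^3)\tilde\varphi+g^{-2}\big(2\kappa^\xi d^3+\tfrac12d^4\big)\Big).$$

The coefficients of $\varepsilon\mathcal R$ have Sobolev norms $O(\delta\sqrt\ell+g\sqrt R)=O(\varepsilon)$, and so do their scaled derivatives.

On the support of $1-b^\xi$ we have $|x|\ge R/4$, and $x$ and $x+\xi$ have the same sign. There $|d|\le2e^{-2|x|}+2e^{-2|x+\xi|}$. Hence $\|\mathcal Ea\|\le Cg^{-2}e^{-R/2}$, and the crude bound shows that $I[\mathcal Ea]$ is negligible. This proves the claim.

Since $\kappa_v-\kappa$ is odd in $x$, smooth in $v^2$, and zero at $v=0$, it equals $v^2\Theta_v'$ for a smooth Schwartz-valued function $\Theta_v$. An integration by parts in the first term of $r_1$ then shows that $r_1=O(\Sigma)$.

Now let $a$ be regular and supported in $D_2$, and let $q=O(\Sigma)$. Apply Lemma 8(i) to
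$$v(g^{-1}\Pi+P_0)a=g^{-1}\mathcal C(va)+vDa,$$
and apply Lemma 8(ii) to the symbols $V/\ell$ and $q/\Sigma$. Up to a negligible error, this gives
$$\mathfrak D\big(I[a],h_{cl}+\mathrm{Op}(q)\big)=I[\mathcal D(a,q)],$$
where
$$\mathcal D(a,q)=\big(L_v+\varphi(w_vu^\xi)-V'Q+r_1-q\big)a+\varepsilon\mathcal R'a-\sum_{1\le n\le n_0}\tfrac1{n!}\nabla^na\,(gD)^nq$$
and
$$\varepsilon\mathcal R'=\varepsilon\mathcal R-i\partial_t+vD+ig^{-1}V'\partial_p-\sum_{2\le n\le n_0}\frac{g^{n-1}}{n!}(D^nV)\nabla^n .$$
On vector symbols these five terms have sizes $\varepsilon$, $\delta$, $\nu/\ell$, $g/\nu$ and $g$. So $\mathcal R'$ preserves vector symbols.

### Step 2. The leading operator

Decompose $\varphi(w_vu^\xi)=\alpha_1Q+\alpha_2\Pi+\Lambda$, where $\alpha_1,\alpha_2$ are real symbols and the linear field $\Lambda$ commutes with $Q$ and $\Pi$. Commuting with $\Pi$ gives $\alpha_1=-\int w_vu^\xi\kappa_v'$. The zero mode equation reads $-w_v\kappa_v'=(4-\partial^2)\kappa_v'+v^2\kappa_v'''$, and $V'=\int f^\xi\kappa'$. Therefore
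$$\alpha_1-V'=v^2\int\big(f^\xi\Theta_v''+u^\xi\kappa_v'''\big)=O(\nu^2/\ell)=O(\varepsilon).$$
So the terms linear in $Q$ cancel to leading order.

Let $\zeta(t,\xi,p)$ minimize the sum of the coercive quadratic form of $\tilde L_v$ and the linear form $\Lambda$. Let $r_2\le0$ be the minimum value. By (5), eliminating $\zeta_2$ leaves a second-order elliptic equation for $\zeta_1$. Coercivity and elliptic regularity show that $\zeta$ satisfies (1) in every Sobolev norm. Completing the square gives
$$\tilde L_v+\Lambda=W(\zeta)\tilde L_vW(\zeta)^*+r_2 .$$
Define
$$\mathcal L=W(\zeta)(\tilde L_v-\tilde e)W(\zeta)^*,\qquad \Omega=W(\zeta)\Omega_v,\qquad r_0=\Delta M/\gamma+r_1+r_2. \tag{10}$$
By Lemma 6, $\Omega$ is a regular symbol, and the reduced resolvent $\mathcal L^{-1}$ takes vector symbols to regular ones.

By (6), $\mathsf c\mathcal L=(\mathcal L+\mu)\mathsf c$ on $\mathcal G^1$. Since $\mathcal L+\mu>0$, it follows that $\mathsf c\Omega=0$ and that $\mathcal L^{-1}$ preserves $\ker\mathsf c$.

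If $\mathsf ca=0$, then $Q^2a=(1-\Pi^2)a$. With Lemma 7 this gives
$$\big(L_v+\varphi(w_vu^\xi)-V'Q+r_1\big)a=(\mathcal L+r_0)a+\Pi\big(\alpha_2+\tfrac\mu2\Pi\big)a+(\alpha_1-V')Qa. \tag{11}$$

### Step 3. Solution to all orders

All operations in this step are local in $(t,\xi,p)$, and we work on $D_2$ without cutoffs.

Call a vector symbol $\rho$ *finite* if $\mathsf c^j\rho=0$ for some $j$ independent of the parameters. An operator preserves finiteness if some iterated commutator of it with $\mathsf c$ vanishes. This applies to Wick polynomials, to $P_0$, and to $\partial_t,\partial_\xi,\partial_p$. For $\partial_p$, note that $[\mathsf c,\partial_p]$ is a linear field.

For finite $\rho$ put
$$\Gamma\rho=\sum_{j\ge0}\frac{(i\Pi)^j}{j!}\mathsf c^j\rho .$$
Since $[\mathsf c,i\Pi]=-1$, the sum for $\mathsf c\,\Gamma\rho$ telescopes to zero. Thus
$$\rho=\Gamma\rho+\Pi\theta',\qquad \mathsf c\,\Gamma\rho=0,\qquad \theta'\text{ finite}. \tag{12}$$

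Let $a$ be regular with $\mathsf ca=0$, let $q_1$ be a scalar symbol, and let $\theta$ be finite. Set
$$\mathcal Z(a,q_1,\theta)=\mathcal D(a,r_0+q_1)-\mathcal C\big(\theta+(\alpha_2+\tfrac\mu2\Pi)a\big).$$
We have $\mathcal C=\Pi+O(g)$ and $gDr_0=O(g\Sigma)=O(\varepsilon)$. So (11) gives
$$\mathcal Z(a,q_1,\theta)=\mathcal La-q_1a-\Pi\theta+\varepsilon\big(\mathcal K_1a+\mathcal K_2\theta+\mathcal K_3(a,q_1)\big).$$
Here $\mathcal K_1,\mathcal K_2$ are linear, $\mathcal K_3$ is bilinear, and all three preserve finite vector symbols.

Start with $(a,q_1,\theta)=(\Omega,0,0)$, for which $\mathcal Z=O(\varepsilon)$. Suppose inductively that $\mathcal Z=\varepsilon^n\rho$ with $\rho$ finite, $a=\Omega+O(\varepsilon)$ and $q_1=O(\varepsilon)$. Take $\theta'$ from (12), and put
$$q'=\langle\Omega,\Gamma\rho\rangle,\qquad a'=-\mathcal L^{-1}(\Gamma\rho-q'\Omega).$$
Then $a'$ is regular, $\mathsf ca'=0$, and $\rho+\mathcal La'-q'\Omega-\Pi\theta'=0$. Adding $\varepsilon^n(a',q',\theta')$ to $(a,q_1,\theta)$ therefore gives a finite residual $\mathcal Z=O(\varepsilon^{n+1})$. Since $\varepsilon\le g^{c_0}$, finitely many steps reach any prescribed power of $g$.

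With the resulting $a$ and $q_1$, put
$$I=I[\chi_2a],\qquad h_1=h_{cl}+\mathrm{Op}\big(\chi_2(r_0+q_1)\big).$$
By Step 1 and Lemma 8(i), $\mathfrak D(I,h_1)=I[\chi_2\mathcal Z+\rho']$ up to a negligible error, where $\rho'=O(\Sigma)$ vanishes on $D_1$. Lemma 8(ii),(iii) now give
$$\|\mathfrak D(I,h_1)\|\le C/g,\qquad \mathfrak D(I,h_1)\,\mathrm{Op}(\omega)\ \text{ is negligible for every symbol }\omega\text{ supported in }D_1. \tag{13}$$

### Step 4. Isometry and self-adjointness

By Lemma 8(iii), $I^*I$ has symbol $n=\chi_2^2+O(\varepsilon)$. Put $G=\mathrm{Re}\,\mathrm{Op}(n+1-\chi_2^2)$. Then $G-1$ has symbol $O(\varepsilon)$, rapidly decreasing in $\eta$.

Let $S$ and $S'$ be Taylor polynomials of high degree, in $G-1$, of $G^{-1/2}$ and $G^{1/2}$. They are self-adjoint pseudodifferential operators. The operators $SGS-1$ and $SS'-1$ are negligible, and so are their time derivatives. Define
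$$J=IS,\qquad h_2=h_1+S'\big([h_1,S]-i\dot S\big).$$
The symbol calculus shows that $[h_1,S]-i\dot S$ has symbol
$$O\big(\varepsilon(\nu/\ell+g/\nu+\hbar\Sigma+\delta)\big)=O(\varepsilon^2).$$
By direct computation,
$$\mathfrak D(J,h_2)=\mathfrak D(I,h_1)S+I(1-SS')\big([h_1,S]-i\dot S\big).$$
Up to a negligible error, $SX_1$ has a symbol supported in $D_1$. By (13) and the definition of $G$, the three operators
$$\mathfrak D(J,h_2)X_1,\qquad (J^*J-1)X_1,\qquad \partial_t(J^*J)X_1$$
are therefore negligible. Since $X_1X_0-X_0$ is negligible, this proves (a).

Multiply the first of these operators by $X_1^*J^*$. Modulo negligible errors,
$$X_1^*h_2X_1=X_1^*\big(J^*HJ-iJ^*\dot J\big)X_1 .$$
The imaginary part of the right side is $-\frac12X_1^*\partial_t(J^*J)X_1$, which is negligible. Now $\mathrm{Im}\,h_2$ is a bounded pseudodifferential operator and $\chi_1=1$ on $D_0$. It follows that $(\mathrm{Im}\,h_2)X_0$ is negligible.

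Set $h=\mathrm{Re}\,h_2$. Then $h=h_{cl}+\mathrm{Op}^w(r)$ with $r=\chi_2r_0+O(\varepsilon)$, and
$$\|\mathfrak D(J,h)\psi\|\le C\big(g^N\|\psi\|+g^{-1}\mathrm{tail}(\psi)\big). \tag{14}$$

Since $a$ is regular, $J(t)$ maps into the domain of $H$. Duhamel's formula and (14) give (b), first for $\psi(0)\in H^1$ and then for all $\psi(0)$ by density. Part (c) follows from $a=\Omega+O(\varepsilon)$, $S=1+O(\varepsilon)$, Lemma 8(iii) and (10). No step introduces time dependence when $f$ is static, which gives (d). ∎

**Parity.** Suppose $f=0$. The unitary implementing $(\varphi,\pi)(x)\mapsto-(\varphi,\pi)(-x)$ commutes with $H$ and fixes the Fock vacuum. It takes $T_\xi,B_p,\Omega_v$ to $T_{-\xi},B_{-p},\Omega_{-v}$. Combined with $(\xi,p)\mapsto(-\xi,-p)$, it changes the signs of $Q,\Pi,\nabla,\mathcal C$ and preserves $\Gamma$ and $\mathcal L$. The construction is covariant under this operation, so
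$$r(-\xi,-p)=r(\xi,p)\qquad\text{when }f=0. \tag{15}$$

## 6. Proofs of the corollaries

### Proof of Corollary 2

Put $c_0=(3-2\beta)/6\le1/6$. Then $\varepsilon=\nu=g^{c_0}$. By Theorem 1(b), it suffices to show that $\mathrm{tail}(\psi(t))=O(g^\infty)$ for $t\le g^{-\beta}$.

*Position.* All iterated commutators of $h$ with $\xi$ are uniformly bounded. Hence $\frac d{dt}\|\xi^n\psi\|\le C_n\|\langle\xi\rangle^{n-1}\psi\|$. By induction, $\|\langle\xi\rangle^n\psi(t)\|\le C_n\langle t\rangle^n$. The position tail is thus at most $C_n(\langle t\rangle/R)^n\le C_ng^{3c_0n}$.

*Momentum.* Let $m(p)=1+g(E(p)-E(0))$. For a large constant $C$, put
$$\mathsf A(t)=C+g\big(h(t)-E(0)\big)\ge1 .$$
Both $\mathsf A-m(D)$ and $\delta^{-1}\dot{\mathsf A}$ are quantizations of symbols. All derivatives of $m$ are uniformly bounded, so these operators are uniformly bounded on the domain of each $m(D)^n$. By induction, $\|\mathsf A^n\psi\|$ is uniformly equivalent to $\|m(D)^n\psi\|$.

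Since $\mathsf A(t)$ commutes with $h(t)$,
$$\frac d{dt}\|\mathsf A^n\psi\|\le\|(\partial_t\mathsf A^n)\psi\|\le C_n\delta\,\|\mathsf A^{n-1}\psi\| .$$
The initial values are bounded, because $m\le1+g^3p^2/(2M)$. Hence $\|m(D)^n\psi(t)\|\le C_n\langle\delta t\rangle^n$. On $g^2|p|\ge\nu$ we have $m\ge c\nu^2/g$. So the momentum tail is at most
$$C_n\big(g\langle\delta t\rangle/\nu^2\big)^n\le C_ng^{c_0n}.\qquad∎$$

### Packets

Lemma 5 with $j=2$ and Schur's test give
$$\Big\|c_g\int T_\xi B_{p_0}\Phi(\xi)\,d\xi\Big\|\le C\|(\mathcal N+1)^2\Phi\|_{L^2(\mathbb R;\mathcal F)}. \tag{16}$$

**Lemma 9.** *Let $\psi$ be a packet with centre in $D_0$, width $g\le\sigma\le\ell$, and profile in a bounded subset of Schwartz space. Put $\lambda=\varepsilon+g/\sigma+\sigma/\ell$. Then $J\psi=c_gW_t\int T_\xi B_{p_0}\Phi(\xi)\,d\xi$, where*
$$\big\|(\mathcal N+1)^3\big(\Phi-\psi\,\Omega(t,\xi_0,p_0)\big)\big\|_{L^2}\le C\lambda .$$
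*In particular $\|J\psi-\Psi_t[\psi]\|\le C\lambda$.*

*Proof.* Use the variables $\xi=\xi_0+\sigma X$ and $p=p_0+k/\sigma$. In them, symbols have bounded derivatives. So $S\psi$ is a packet whose profile is $\psi_*+O(\varepsilon)$ in Schwartz space. By (7), $\Phi=\mathrm{Op}(B_{p_0}^*B_p\chi_2a)S\psi$.

The operator $B_{p_0}^*B_p$ is a Weyl operator whose argument has Sobolev norms $O(g|k|/\sigma)$. Consider the difference $B_{p_0}^*B_p\chi_2a-\Omega(t,\xi_0,p_0)$ in the norm $\|(\mathcal N+1)^3\cdot\|$. It is $O(\varepsilon)$ at $X=k=0$. Its $X$-derivative carries a factor $\sigma/\ell$, and each $k$-derivative carries a factor $g/\sigma$. So the difference and its first two $k$-derivatives are $O(\lambda\langle X\rangle\langle k\rangle^d)$ for some $d$.

Two integrations by parts in $k$ give the $L^2$ bound. The last claim follows from (16). ∎

**Relation with Stuart's ansatz.** Let $\ell=1$, $\sigma=g^{3/4}$ and $v(p_0)=O(\sqrt g)$, and put $\chi(s)=g^{1/8}\psi_*(g^{1/4}s)$. Then
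$$\Psi_t[\psi]=W_tT_{\xi_0}B_{p_0}\,(2\sqrt\pi)^{-1/2}\int\chi(s)Y_s\Omega\,ds .$$
We have $\|P_0e^{-is\Pi}\Omega\|\le C(\langle s\rangle+|v|s^2)$. By (9), replacing $Y_s$ with $e^{-is\Pi}$ therefore costs $O(g^{3/8})$. Since $\Omega=\pi^{-1/4}e^{-Q^2/2}\otimes\Omega^\perp$, what remains is the convolution of $\chi$ with a standard Gaussian. Thus
$$\Psi_t[\psi]=W_tT_{\xi_0}B_{p_0}\big(\chi(Q)\otimes\Omega^\perp\big)+O(g^{3/8}).$$
This is a state of the type used in [St]: a zero mode wave function of width $g^{-1/4}$ times a displaced transverse vacuum. By Lemma 9 and unitarity, Corollary 2 describes the evolution of these product states, with error $o(1)$, up to time $g^{-\beta}$.

### Proof of Corollary 3

Here $\hbar=\delta^3$, $\Sigma\le4$ and $\varepsilon=O(\sqrt g)$. After removing the constant $E(0)$, the effective equation reads
$$i\hbar\partial_\tau\psi=\hat{\mathfrak h}\psi,\qquad \hat{\mathfrak h}=\mathrm{Op}^w(\mathfrak h+\delta^2r),\qquad\tau=\delta t .$$
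All derivatives of this symbol of order at least two in $(y,\eta)$ are uniformly bounded.

(i) The Hamiltonian flow satisfies $|d\eta/d\tau|\le2\|F\|_\infty+o(1)$ and $|dy/d\tau|\le|\eta|/M+o(1)$. By Egorov's theorem, $\psi$ stays microlocalized for $\tau\le T$ in a compact set depending only on $\mathcal B,F,T$. For large $K$ and $R_0$ the tail is then $O(g^\infty)$. Apply Theorem 1(b).

(ii) In the $y$ variable the packet has width $\sqrt\hbar$. Expand $\mathfrak h$ to second order about the trajectory, and replace $r$ by its value on the trajectory. Up to a phase, $\psi_t$ solves the resulting equation exactly. Applied to $\psi_t$, the discarded terms have norm $O(\hbar^{3/2}+\delta^2\hbar^{1/2})$.

Dividing by $\hbar$ and using Duhamel's formula, the solution of the effective equation with data $\psi_0$ is $e^{i\vartheta}\psi_t+O(\sqrt\delta)$. Combine this with (i), the bound $\|J\|\le C$, and Lemma 9, in which $\lambda=O(\sqrt\delta)$.

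(iii) Choose $\varrho\in C_c^\infty(\mathbb R)$ equal to 1 near $[-C,E_0]$, where $-C$ is a lower bound for $\mathfrak h$, and vanishing above $(E_0+E_1)/2$. Choose $\theta(y)\in C_c^\infty$ equal to 1 on $[y_-,y_+]$ and supported in a small neighbourhood of this interval. Since $V/\ell$ is uniformly Lipschitz in $y$, we can arrange that $\mathfrak h\ge(E_0+3E_1)/4$ on the support of $\theta'$.

By the functional calculus [DS, Chapter 8], $\varrho(\hat{\mathfrak h})$ is pseudodifferential. Modulo $O(g^\infty)$, its symbol is supported where $\mathfrak h+\delta^2r\in\mathrm{supp}\,\varrho$, and it equals 1 near $\mathcal B$. Put $\Theta=\theta\,\varrho(\hat{\mathfrak h})$. Then
$$\Theta\psi(0)=\psi(0)+O(g^\infty),\qquad [\hat{\mathfrak h},\Theta]=[\hat{\mathfrak h},\theta]\,\varrho(\hat{\mathfrak h})=O(g^\infty).$$
Hence $\|(1-\Theta)\psi(t)\|=O(g^\infty)\langle t\rangle$. For large $K$ and $R_0$ we also have $\mathrm{tail}(\Theta\psi)=O(g^\infty)\|\psi\|$. Theorem 1(b), at order $2N$, finishes the proof. ∎

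### Proof of Corollary 4

Apply Theorem 1 to the zero-field Hamiltonian $H^0$, with $\ell=R=1/g$, $\nu=1$ and $\delta=g$. Then $\varepsilon=\sqrt g$. Up to a scalar, $H(t)=H^0-\varphi(f)$.

The functions $\psi=\psi_\tau$, $0\le\tau\le T$, are bounded in Schwartz space. They are packets of width 1 centred at the origin, with tails $O(g^\infty)$. By (14), $H^0J\psi=Jh\psi+O(g^3)$.

On $D_1$ we have $r=\Delta M/\gamma+\sqrt g\,\tilde r(g\xi,g^2p)$, where $\tilde r$ has bounded derivatives. By (15), the gradient of $\tilde r$ vanishes at the origin. Also $\gamma^{-1}=1+O(g^4p^2)$. Taylor expansion therefore gives
$$h\psi=\Big(E(0)+r(0,0)+\frac{g^2D^2}{2M}\Big)\psi+O(g^{5/2}).$$

For the source term we have
$$-T_\xi^*\varphi(f)T_\xi=g^2V_F(g^2t,\xi)-\varphi(f^\xi),\qquad \|f^\xi\|_2=O(g^3).$$
Apply Lemma 9 to $\psi$ and to $V_F\psi$, with $\lambda=O(\sqrt g)$, and use (16). This gives
$$-\varphi(f)J\psi=g^2J(V_F\psi)+O(g^{5/2}).$$

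So, for a suitable phase, $e^{i\vartheta(t)}J\psi_{g^2t}$ solves the Schrödinger equation for $H(t)$ with residual $O(g^{5/2})$. Over a time $Tg^{-2}$, Duhamel's formula gives an error $O(\sqrt g)$. Finally, $J\psi=\Psi[\psi]+O(\sqrt g)$ by Lemma 9. ∎

## References

- [AMZ] Z. Ammari, J. Malartre, M. Zerzeri, *Higher-order approximation of coherent state dynamics in self-interacting quantum field theories*, arXiv:2603.06026.
- [CL] N. Christ, T. D. Lee, *Quantum expansion of soliton solutions*, Phys. Rev. D 12 (1975).
- [DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
- [GJ] J. Glimm, A. Jaffe, *A λφ⁴ quantum field theory without cutoffs. I*, Phys. Rev. 176 (1968); and *Quantum Field Theory and Statistical Mechanics: Expositions*, Birkhäuser, 1985.
- [GS] J.-L. Gervais, B. Sakita, *Extended particles in quantum field theories*, Phys. Rev. D 11 (1975).
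- [He] K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974).
- [MS] V. P. Maslov, O. Yu. Shvedov, *Geometrical quantization in Fock space*, arXiv:q-alg/9512012.
- [NNS] P. T. Nam, M. Napiórkowski, J. P. Solovej, *Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations*, J. Funct. Anal. 270 (2016), arXiv:1508.07321.
- [PST] G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, Adv. Theor. Math. Phys. 7 (2003).
- [PT] R. E. Peierls, D. J. Thouless, *Variational approach to collective motion*, Nucl. Phys. 38 (1962).
- [PY] R. E. Peierls, J. Yoccoz, *The collective model of nuclear motion*, Proc. Phys. Soc. A 70 (1957).
- [Sh] O. Yu. Shvedov, *Renormalization of Poincaré transformations in Hamiltonian semiclassical field theory*, arXiv:hep-th/0109142.
- [St] D. Stuart, *Hamiltonian quantization of solitons in the φ⁴₁₊₁ quantum field theory*, arXiv:1904.02588.
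- [Zw] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
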